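\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\OM}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\koba}{\mathsf{k}}
\newcommand{\bdy}{\partial}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wolff--Denjoy theorems without tautness]{Wolff--Denjoy theorems for visibility domains \\ without tautness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Maitra proved a Wolff--Denjoy theorem for bounded visibility domains that are taut. We remove the hypothesis of tautness. For a holomorphic self-map of an arbitrary bounded weak visibility domain, either the iterates converge to a boundary point, or a dense open set of points has relatively compact orbits. In the latter case every remaining orbit tends to a finite cycle in the boundary. These exceptional orbits are constrained by a rectifiability condition, which examples show to be optimal. We also prove that a pseudoconvex visibility domain need not be taut, and that the Bharali--Maitra alternative between periodic points and convergence nevertheless holds with pseudoconvexity in place of tautness.
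\end{abstract}

\keywords{Kobayashi distance, visibility, taut domains, iteration, Wolff--Denjoy theorem}
\subjclass[2020]{Primary: 32F45, 32H50; Secondary: 32U05}
\maketitle

\section{Introduction and statement of main results}\label{S:intro}

Our starting point is the Wolff--Denjoy theorem of Bharali and Maitra \cite{BM}. It makes two assumptions on a bounded domain $\OM\subset\C^n$, and they serve different purposes:
\begin{itemize}
\item[$(a)$] visibility forces a compactly divergent sequence of iterates to have a single limit;
\item[$(b)$] tautness ensures, through a theorem of Abate \cite{Ab89}, that either all orbits are relatively compact or none is.
\end{itemize}
The first assumption has since been weakened. The second has been kept, and it is natural to ask what visibility says about iteration when it is the \emph{only} assumption. We answer this in Theorem~\ref{T:main}, and show in Theorem~\ref{T:sharp} that the answer is optimal.

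We write $\koba_\OM$ for the Kobayashi distance and $\kappa_\OM$ for the Kobayashi--Royden metric. The following notions come from \cite{BZ17, BM, CMS}.

\begin{definition}
Let $\OM\subset\C^n$ be a bounded domain, $\lambda\geqslant1$ and $\kappa\geqslant0$. A \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous path $\sigma:[a,b]\to\OM$ with $\kappa_\OM(\sigma;\sigma')\leqslant\lambda$ almost everywhere and
\[
 \lambda^{-1}|t-s|-\kappa\leqslant\koba_\OM(\sigma(s),\sigma(t))\leqslant\lambda|t-s|+\kappa\quad\forall s,t\in[a,b].
\]
We call $\OM$ a \emph{visibility domain} if, for all $\lambda,\kappa$ and all distinct $\xi,\eta\in\bdy\OM$, there are neighbourhoods $V\ni\xi$, $W\ni\eta$ and a compact set $K\subset\OM$ that meets every $(\lambda,\kappa)$-almost-geodesic from $V$ to $W$. If this is required only for $\lambda=1$, we call $\OM$ a \emph{weak visibility domain}.
\end{definition}

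\subsection{Visibility domains that are not taut}
Banik \cite{Ban} showed that a visibility domain need not be pseudoconvex; see also \cite{Mas}. Such a domain cannot be taut. Our first result shows that tautness is a real restriction even in the pseudoconvex class.

\begin{theorem}\label{T:nontaut}
There is a bounded pseudoconvex visibility domain in $\C^2$ that is not taut.
\end{theorem}

\subsection{Wolff--Denjoy theorems without tautness}
For a self-map $F$ of $\OM$, let $U_F$ be the set of points whose orbits are relatively compact in $\OM$, and let $E_F:=\OM\setminus U_F$. The theorem that we improve reads as follows.

\begin{result}[{\cite[Theorem~1.8]{BM}}]\label{R:BM}
Let $F$ be a holomorphic self-map of a bounded, taut visibility domain $\OM$. Then either $U_F=\OM$, or $(F^\nu)$ converges locally uniformly to a point of $\bdy\OM$.
\end{result}

Chandel, Maitra and Sarkar \cite{CMS} showed that weak visibility suffices, and allowed bounded submanifolds of $\C^n$. Bharali and Zimmer \cite{BZ23} treated unbounded domains, and Masanta \cite{Mas} domains in complex manifolds. All of these theorems assume tautness. A version for compactly divergent automorphisms that does not assume it appears in \cite[Section~6.2]{Gan}. For planar domains, where tautness is automatic, see \cite{RS}. Our main theorem is:

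\begin{theorem}\label{T:main}
Let $\OM\subset\C^n$ be a bounded weak visibility domain and let $F:\OM\to\OM$ be holomorphic. Exactly one of the following occurs:
\begin{enumerate}
\item $U_F$ is open and dense in $\OM$;
\item $(F^\nu)$ converges locally uniformly to a point of $\bdy\OM$.
\end{enumerate}
In the first case there are an integer $q\geqslant1$ and a limit $\rho:\OM\to\overline\OM$ of a subsequence of $(F^\nu)$ such that:
\begin{itemize}
\item[$(a)$] $E_F=\rho^{-1}(\bdy\OM)$, and $\rho$ is constant along every rectifiable path in $E_F$;
\item[$(b)$] $F^{q\nu}(z)\to\rho(z)\in\bdy\OM$ for every $z\in E_F$;
\item[$(c)$] either $F^{q\nu}\to\rho$ on all of $\OM$, or $E_F$ lies in a proper analytic subset of $\OM$.
\end{itemize}
\end{theorem}

Thus, after passing to one fixed iterate, \emph{every orbit is relatively compact or converges to a boundary point}. If $\OM$ is taut, then $\rho(\OM)\subset\OM$ in case (1), and $(a)$ gives back Result~\ref{R:BM}. The implication from $U_F=\varnothing$ to (2) is purely metric. We prove it, in Theorem~\ref{T:metric}, in a form that covers the settings of \cite{CMS, BZ23, Mas} too.

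The second Wolff--Denjoy theorem in \cite{BM} (Theorem~1.9 there) gives an alternative between periodic points and convergence on taut visibility domains of finite topological type without odd cohomology. Bounded taut domains are pseudoconvex. It turns out that pseudoconvexity is enough for this alternative, and that the finiteness assumption is not needed.

\begin{theorem}\label{T:psc}
Let $\OM\subset\C^n$ be a bounded pseudoconvex weak visibility domain and let $F:\OM\to\OM$ be holomorphic.
\begin{enumerate}
\item Suppose that $H^j(\OM;\C)=0$ for all odd $j\leqslant n$. Then either $F$ has a periodic point, or $(F^\nu)$ converges locally uniformly to a point of $\bdy\OM$.
\item Suppose that $n=2$, or that $F$ is locally injective, or that $F$ has no periodic point. Then the conclusion of Result~\ref{R:BM} holds.
\end{enumerate}
\end{theorem}

We do not know whether part (2) holds for every $F$ when $n\geqslant3$.

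\subsection{Optimality}
One might hope that the word ``taut'' can simply be deleted from Result~\ref{R:BM}. This is false. In fact, when $\rho$ is a linear projection, every compact set permitted by $(a)$ arises as $\rho(E_F)$.

\begin{theorem}\label{T:sharp}
Let $n\geqslant2$.
\begin{enumerate}
\item Let $1\leqslant m<n$, let $A\subset\B^m$ be a compact set containing no non-constant rectifiable path, and let $T$ be a unitary map with $T(A)=A$. Then $\OM:=\B^n\setminus(A\times\{0\})$ is a visibility domain. The map $F(z,w):=(Tz,w/2)$ sends $\OM$ into itself, and $E_F=\{(z,w)\in\OM\mid z\in A\}$.
\item There are a bounded contractible visibility domain $\OM\subset\C^n$ with $\smoo^{1,1}$ boundary and an injective holomorphic self-map $F$ of $\OM$, without periodic points, for which $U_F$ and $E_F$ are both non-empty.
\end{enumerate}
\end{theorem}

If $A$ is a von Koch snowflake, then $E_F$ disconnects $\OM$. If $A$ is a large Cantor set, then $E_F$ carries nearly all the volume of $\OM$, so ``dense'' cannot be replaced by ``of full measure'' in Theorem~\ref{T:main}. Finite sets $A$ give boundary cycles of every length. Taking $A=\{0\}$ and $T$ of infinite order shows that the second alternative in $(c)$ is needed.

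Part (2) shows that both halves of Theorem~\ref{T:psc} fail without pseudoconvexity. There is no such example with $\smoo^2$ boundary, since a visibility domain with $\smoo^2$ boundary is pseudoconvex \cite{NOT} and hence taut \cite{KR}.

The examples are constructed in Sections~\ref{S:criterion}--\ref{S:sharp}. Theorems~\ref{T:main} and~\ref{T:psc} are proved in Section~\ref{S:WD}, which depends only on Sections~\ref{S:prelim} and~\ref{S:metric}.

\section{Technical preliminaries}\label{S:prelim}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\delta_\OM$ for the Euclidean distance to $\bdy\OM$, and $\D$, $\B^n$ for the unit disk and ball. Euclidean disks and balls are denoted by $D(a,r)$ and $B(a,r)$. Convergence of holomorphic maps is locally uniform. A sequence of subsets of a space \emph{escapes} if each compact set meets only finitely many of them. The positive constants $c,C$ may change from line to line.

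\subsection{Facts relating to holomorphic maps}
Let $\OM$ be a bounded domain. Then $(\OM,\koba_\OM)$ is a length space, and $\koba_\OM$ is locally bi-Lipschitz equivalent to the Euclidean distance. For each $\kappa>0$, any two points are joined by a $(1,\kappa)$-almost-geodesic \cite[Proposition~4.4]{BZ17}. We also need three classical results.

\begin{result}[the two-constants inequality]\label{R:two}
Given a ball $B\Subset\OM$ and $z\in\OM$, there is a $\theta\in(0,1]$ such that $|f(z)|\leqslant(\sup_B|f|)^\theta(\sup_\OM|f|)^{1-\theta}$ for all bounded holomorphic functions $f$ on $\OM$.
\end{result}

\begin{result}[{Rossi, Cartan; see \cite[Section~2.1]{Ab89}}]\label{R:retract}
If $\rho$ is a holomorphic self-map of a complex manifold $U$ with $\rho\circ\rho=\rho$, then $M:=\rho(U)$ is a closed complex submanifold of $U$, and $d\rho(p)$ is a projection onto $T_pM$ for each $p\in M$.
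\end{result}

\begin{result}[{see \cite[Section~5.4]{Kob}}]\label{R:Lie}
A compact group acting continuously and faithfully by biholomorphisms on a connected Kobayashi hyperbolic manifold is a Lie group, and the action is real-analytic.
\end{result}

\subsection{A fact relating to torus actions}
The next lemma is Borel's localization argument. We include it to make clear that no finiteness assumption is involved.

\begin{lemma}\label{L:torus}
A smooth action of a torus on a non-empty manifold $M$ with $H^j(M;\R)=0$ for all odd $j$ has a fixed point.
\end{lemma}
\begin{proof}
Let $S$ be a circle factor of the torus. Its fixed set $M'$ is a closed invariant submanifold, possibly with components of different dimensions. On an invariant open subset of $M\setminus M'$ the action of $S$ is locally free. The real equivariant cohomology of such a set is therefore its basic cohomology \cite{GS}, and vanishes in degrees above $\dim M$. The Mayer--Vietoris sequence for $M\setminus M'$ and an invariant tubular neighbourhood of $M'$ gives
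\[
 H^k_S(M)\cong H^k_S(M')\cong\bigoplus\nolimits_{i\geqslant0}H^{k-2i}(M')\quad\text{for all large }k.
\]
The spectral sequence of the Borel fibration of $M$ is concentrated in even degrees, so $H^k_S(M)$ is zero for odd $k$ and non-zero for even $k\geqslant 0$. Hence $M'$ is non-empty and has no odd cohomology. Repeat the argument on $M'$ with the remaining circle factors.
\end{proof}

\section{General properties of visibility spaces}\label{S:metric}

In this section $(X,d)$ is a locally compact length space, not necessarily complete. It is an open subspace of a sequentially compact Hausdorff space $\overline X$, and $\bdy X:=\overline X\setminus X$. We assume:
\begin{itemize}
\item[(V)] For each $\kappa>0$ and all distinct $\xi,\eta\in\bdy X$, there are neighbourhoods $V\ni\xi$, $W\ni\eta$ and a compact set $K\subset X$ that meets every path in $X$ from a point $x\in V$ to a point $y\in W$ of length at most $d(x,y)+\kappa$.
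\end{itemize}
Taking $\kappa$ to be a bound for the lengths, we obtain at once:
\begin{itemize}
\item[(V$'$)] If the initial points of an escaping sequence of paths of bounded length converge to $\xi$, then so do the terminal points.
\end{itemize}

\begin{lemma}\label{L:V}
A weak visibility domain $(\OM,\koba_\OM)$ satisfies \textup{(V)} in $\overline\OM$.
\end{lemma}
\begin{proof}
Choose $V,W,K$ for $(1,\kappa+3)$-almost-geodesics. Suppose that a path $\gamma$ as in (V) has Kobayashi distance $\eps>0$ from $K$. Cut it into $N$ arcs of length less than $\eps/3$. Replace each arc by a $(1,\eps')$-almost-geodesic with the same endpoints, where $\eps'<\min(1/N,\eps/3)$. The concatenation $\sigma:[0,L]\to\OM$ misses $K$ and has speed at most $1$. Moreover, $L\leqslant\koba_\OM(x,y)+\kappa+1$ and $\koba_\OM(\sigma(s),\sigma(t))\leqslant|t-s|+1$. So, for $s\leqslant t$,
\[
 \koba_\OM(\sigma(s),\sigma(t))\geqslant\koba_\OM(x,y)-(s+1)-(L-t+1)\geqslant t-s-\kappa-3.
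\]
Thus $\sigma$ is a $(1,\kappa+3)$-almost-geodesic, which is a contradiction.
\end{proof}

The same proof works for the compactifications used in \cite{CMS, BZ23, Mas}. Now let $F:X\to X$ be $1$-Lipschitz, and define $U_F$ and $E_F$ as before. The first assertion below is due to Venturini \cite{Ven}.

\begin{lemma}\label{L:orbits}
If the orbit of $x$ has a subsequence converging to $p\in X$, then $x\in U_F$. In this case $p\in U_F$ as well. The set $U_F$ is open, and $(F^\nu(L))$ escapes for every compact $L\subset E_F$.
\end{lemma}
\begin{proof}
Put $x_\nu:=F^\nu(x)$. Let $B$ be a compact ball of radius $2r$ about $p$, and let $I:=\{\nu\mid x_\nu\in B\}$. Choose $\nu_1,\dots,\nu_s\in I$ such that each $x_\nu$, $\nu\in I$, is within $r$ of some $x_{\nu_i}$. Choose $k_i\geqslant1$ with $d(x_{\nu_i+k_i},p)<r$. For each $\nu\in I$, some $\nu+k_i$ then lies in $I$. So a tail of the orbit lies in the compact set $\bigcup_{k\leqslant\max k_i}F^k(B)$, and $x\in U_F$.

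If $x_{\mu_j}\to p$ with $\mu_{j+1}-\mu_j\to\infty$, then
$d(F^{\mu_{j+1}-\mu_j}(p),p)\leqslant d(p,x_{\mu_j})+d(x_{\mu_{j+1}},p)\to0$.
Hence $p\in U_F$ by what we just proved. A compact set has a relatively compact $r$-neighbourhood for some $r>0$, so $U_F$ is open. Finally, suppose that $y_j\in L$, $y_j\to y$, $\mu_j\to\infty$ and $F^{\mu_j}(y_j)$ converges in $X$. Then $F^{\mu_j}(y)$ converges too, contradicting $y\in E_F$.
\end{proof}

The proof of the next theorem combines Karlsson's record times \cite{Kar} with the idea of Case~2 in the proofs of \cite[Theorem~1.10]{BZ17} and \cite[Theorem~1.8]{BM}. It treats bounded and unbounded orbits together. For its first step, compare \cite[Section~11]{BZ23}.

\begin{theorem}\label{T:metric}
If $U_F=\varnothing$, then $(F^\nu)$ converges to a point of $\bdy X$, uniformly on compact sets.
\end{theorem}
\begin{proof}
Fix $o\in X$, and suppose that $\nu_j\to\infty$ and $F^{\nu_j}(o)\to\xi$. If $y_j\to y$ in $X$, we can join $o$ to the points $y_j$ by paths of bounded length inside one compact set. Their images under $F^{\nu_j}$ escape, by Lemma~\ref{L:orbits}, so $F^{\nu_j}(y_j)\to\xi$ by (V$'$). Hence $F^{\nu_j}\to\xi$ uniformly on compact sets. Applying this to convergent subsequences of $(F^{\nu_j-k}(o))_j$ and evaluating at $F^k(o)$, we also get
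\begin{equation}\label{E:shift}
 F^{\nu_j-k}(o)\to\xi\quad\text{for each fixed }k\geqslant0.
\end{equation}

Put $a_\nu:=d(o,F^\nu(o))$. If $(a_\nu)$ is unbounded, choose $\nu_j\to\infty$ with $a_{\nu_j}=\max_{\nu\leqslant\nu_j}a_\nu$. Otherwise, choose $\nu_j\to\infty$ with $a_{\nu_j}\to\limsup a_\nu$. In both cases,
\begin{equation}\label{E:record}
 \limsup\nolimits_{j}\,(a_{\nu_j-k}-a_{\nu_j})\leqslant0\quad\text{for each }k\geqslant0.
\end{equation}
We may assume that $F^{\nu_j}(o)\to\xi\in\bdy X$. Suppose that another subsequence converges to $\eta\neq\xi$. Take $V,W,K$ from (V) with $\kappa=1$ and $o\in K$. Since $X$ is a length space,
\[
 d(x,y)\geqslant d(x,K)+d(K,y)\quad\forall x\in V\cap X,\ y\in W\cap X.
\]
By the first paragraph there is a $\mu$ with $F^\mu(K)\subset W\setminus K$. Put $\eps:=d(K,F^\mu(K))>0$ and $b_\nu:=d(F^\nu(o),K)$. If $\nu\geqslant\mu$ and $F^\nu(o)\in V$, then for each $p\in K$,
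\[
 d(F^{\nu-\mu}(o),p)\geqslant d(F^\nu(o),F^\mu(p))\geqslant b_\nu+\eps.
\]
That is, $b_{\nu-\mu}\geqslant b_\nu+\eps$. By \eqref{E:shift} we can iterate this: for each $l$, we have $b_{\nu_j-l\mu}\geqslant b_{\nu_j}+l\eps$ for all large $j$. Since $b_\nu\leqslant a_\nu\leqslant b_\nu+\operatorname{diam}K$, \eqref{E:record} gives $l\eps\leqslant\operatorname{diam}K$ for every $l$, which is absurd. So $F^\nu(o)\to\xi$, and the first paragraph completes the proof.
\end{proof}

\section{A sufficient condition for visibility}\label{S:criterion}

Let $\OM$ be a bounded domain and fix $o\in\OM$. We call $\beta:W\to(0,1]$ a \emph{gauge} on a set $W\subset\OM$ if, for some $C$,
\begin{equation}\label{E:gauge}
 \kappa_\OM(x;v)\geqslant\frac{\|v\|}{C\beta(x)^{1/2}},\qquad
 \koba_\OM(o,x)\leqslant C+C\log\frac1{\beta(x)}\qquad\forall x\in W,\ v\in\C^n.
\end{equation}
A gauge need not be continuous, nor tend to $0$ at the boundary. The proof below follows that of \cite[Theorem~1.4]{BZ17}, and case $(ii)$ is contained in \cite[Theorem~1.4]{BZ23}.

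\begin{proposition}\label{P:criterion}
Let $S\subset\bdy\OM$ be compact. Then $\OM$ is a visibility domain in each of the following cases:
\begin{itemize}
\item[$(i)$] $S$ contains no non-constant rectifiable path, and there is a gauge on $\OM$ that tends to $0$ at every point of $\bdy\OM\setminus S$;
\item[$(ii)$] $S$ is totally disconnected, and $\delta_\OM$ is a gauge near every point of $\bdy\OM\setminus S$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\sigma$ be a $(\lambda,\kappa)$-almost-geodesic in a set with gauge $\beta$. Put $s:=\sup\beta\circ\sigma$, and translate the parameter so that $\beta(\sigma(0))\geqslant s/2$. Then
\[
 \lambda^{-1}|t|-\kappa\leqslant\koba_\OM(\sigma(0),o)+\koba_\OM(o,\sigma(t))\leqslant C+C\log\big(1/\beta(\sigma(t))\big).
\]
Hence $\beta(\sigma(t))\leqslant Ce^{-c|t|}$, and $\|\sigma'(t)\|\leqslant C\beta(\sigma(t))^{1/2}\leqslant Cs^{1/4}e^{-c|t|/4}$ almost everywhere. So the Euclidean length of $\sigma$ is at most $Cs^{1/4}$, with $C$ independent of $\sigma$.

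If visibility fails, there is an escaping sequence of $(\lambda,\kappa)$-almost-geodesics $\sigma_j$ whose images converge, in the Hausdorff distance, to a non-degenerate continuum $Y\subset\bdy\OM$. Suppose that $\xi\in Y\setminus S$. In a small closed ball about $\xi$ that misses $S$, the $\sigma_j$ have subarcs whose Euclidean lengths are bounded below. The supremum of the gauge on these subarcs tends to $0$, which contradicts the length estimate. So $Y\subset S$. This is impossible in case $(ii)$. In case $(i)$ the $\sigma_j$ have bounded Euclidean length, and the Arzel\`a--Ascoli theorem yields a non-constant rectifiable path in $S$, again a contradiction.
\end{proof}

For the first inequality in \eqref{E:gauge} we use a simple estimate in the spirit of Sibony \cite{Sib}.

\begin{lemma}\label{L:lower}
Let $u$ be a negative plurisubharmonic function on $\OM$. Suppose that $u\leqslant-c\|\cdot-p\|^2$ for some $p\in\C^n$, or that $u-c\|\cdot\|^2$ is plurisubharmonic. Then $\kappa_\OM(x;v)\geqslant(c/|u(x)|)^{1/2}\|v\|$.
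\end{lemma}
\begin{proof}
Let $\varphi:\D\to\OM$ be holomorphic with $\varphi(0)=x$. In the first case, averaging over $|\zeta|=s<1$ and using Parseval's identity gives $u(x)\leqslant-cs^2\|\varphi'(0)\|^2$. In the second case, apply the first to $u-c\|\cdot-x\|^2$.
\end{proof}

\section{The proof of Theorem~\ref{T:nontaut}}\label{S:nontaut}

We start with a Hartogs domain over a disk that is slit along a non-rectifiable arc. We then add a sequence of thin tubes that cross the slit.

\medskip
\noindent\textbf{Step 1.} \emph{The base.}
The von Koch snowflake is a quasicircle. So there is a quasiconformal homeomorphism $Q$ of $\C$ with $Q(0)=0$ such that the arc $J:=Q([1/2,1])$ contains no non-constant rectifiable path. Put $D_1:=Q(\D)$ and $D_0:=D_1\setminus J$. Being images of John domains under $Q$, these are John domains \cite{NV}. Let $\Phi_i:D_i\to\D$ be Riemann maps with $\Phi_i(0)=0$. By \cite[Section~5.2]{Pom}, there is an $\alpha\in(0,1/2]$ with $|(\Phi_i^{-1})'(\zeta)|\leqslant C(1-|\zeta|^2)^{\alpha-1}$.

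Put $\tau_i:=(1-|\Phi_i|^2)^\alpha$. On $D_i$,
\[
 -\partial_z\partial_{\bar z}\tau_i=\alpha(1-|\Phi_i|^2)^{\alpha-2}(1-\alpha|\Phi_i|^2)|\Phi_i'|^2\geqslant c_0
\]
for some $c_0\in(0,1/2]$. Extend $\tau_0$ continuously to $D_1$ by zero. The Schwarz lemma gives $\tau_0\leqslant\tau_1\leqslant1$.

For $k\geqslant1$ put $w_k:=2^{-k}$, $t_k:=w_k^2/4$ and $\Delta_k:=D(w_k,w_k/4)$. The set $\{\tau_0\geqslant t_k\}$ is a closed Jordan region in $D_0$. By Hilbert's lemniscate theorem \cite[Theorem~5.5.8]{Ran}, there is a polynomial $P_k$ with $|P_k|<1$ on this set and $|P_k|>1$ off $D_0$. Put
\[
 p_k:=\max\big(-\tau_0,\ c_0|z|^2+A_k\log|P_k|\big).
\]
Near $J$ the maximum is the second entry. So $p_k$ is continuous and $p_k-c_0|z|^2$ is subharmonic on $D_1$. We take $A_k$ so large that $p_k=-\tau_0$ on $\{\tau_0\geqslant t_k\}$.

\medskip
\noindent\textbf{Step 2.} \emph{The fibre.}
Choose $\chi_k\in\smoo^\infty_c(\Delta_k)$ with $0\leqslant\chi_k\leqslant1$ and $\chi_k=1$ on $D(w_k,w_k/8)$. Put
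\[
 h(w):=|w|^2+\sum\nolimits_k\eps_k\chi_k(w)\log|w-w_k|.
\]
Here $\eps_k\in(0,t_k]$ is so small that $h-|w|^2/2$ is subharmonic on $\Delta_k$ and $e^{-t_k/\eps_k}\leqslant\eps_k^2/100$. Let $N_k:=\{w\in\Delta_k\mid h(w)<t_k\}$. Since $|w|^2>2t_k$ on $\Delta_k$,
\begin{equation}\label{E:tiny}
 |w-w_k|<\eps_k^2/100\quad\forall w\in N_k.
\end{equation}
Let $g_k(t):=t$ for $t\geqslant t_k$ and $g_k(t):=t_ke^{t/t_k-1}$ for $t\leqslant t_k$. This function is increasing, convex, $1$-Lipschitz and of class $\smoo^{1,1}$. Put $\psi:=g_k\circ h$ on $\Delta_k$, and $\psi:=|w|^2$ elsewhere. Then $\psi$ is continuous, $0\leqslant\psi\leqslant|w|^2$, and $\psi=h$ off $\bigcup N_k$.

On $N_k\setminus\{w_k\}$, write $s=|w-w_k|$. There $e^{h/t_k}\geqslant s$ and $|\nabla h|\geqslant\eps_k/2s$, so
\[
 \Delta\psi\geqslant g_k''(h)|\nabla h|^2\geqslant\eps_k^2/(4es)>2.
\]
Isolated points are removable for subharmonic functions that are bounded above. It follows that $\psi-|w|^2/2$ and $h-|w|^2/2$ are subharmonic on $\C$.

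\medskip
\noindent\textbf{Step 3.} \emph{The domain.}
On $D_1\times\C$, define
\[
 u(z,w):=\begin{cases}
 \max\big(h(w)+p_k(z),\ \psi(w)-\tau_1(z)\big),&w\in\Delta_k,\\
 |w|^2-\tau_0(z),&w\notin\bigcup\Delta_k,
 \end{cases}
\]
and let $\OM:=\{u<0\}\subset D_1\times\D$. Recall that $p_k\geqslant-\tau_0$, with equality where $\tau_0\geqslant t_k$. Hence $\OM$ contains the pseudoconvex domain $\OM_0:=\{|w|^2<\tau_0(z)\}$. For the same reason,
\begin{equation}\label{E:outside}
 \text{if }w\notin\bigcup N_k,\text{ then }(z,w)\in\OM\iff h(w)<\tau_0(z),\text{ and in that case }u=h-\tau_0.
\end{equation}

Consider $\OM_0\cup\bigcup_{k\leqslant N}(\OM\cap(D_1\times\Delta_k))$. Over $\Delta_k$, $k\leqslant N$, it is a sublevel set of a plurisubharmonic function on $D_1\times\Delta_k$. Off $\bigcup_{k\leqslant N}\operatorname{supp}\chi_k$ it agrees with $\OM_0$. So it is open and pseudoconvex. These sets increase to $\OM$, which is therefore open and pseudoconvex. The paths constructed in Step~4 show that $\OM$ is connected.

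The disks $D_1\times\{w_k\}$ lie in $\OM$. Their limit $D_1\times\{0\}$ meets both $\OM$ and $\bdy\OM$. So $\OM$ is not taut.

Near $D_0\times\{0\}$ we have $u=\max(h-\tau_0,\psi-\tau_1)$. Together with Steps~1 and~2, this shows that $u-c_0\|\cdot\|^2$ is plurisubharmonic on all of $\OM$. By Lemma~\ref{L:lower}, $\beta:=-u$ satisfies the first inequality in \eqref{E:gauge}. Note that $\beta\leqslant\tau_1(z)$, so $\beta\to0$ at boundary points with $z\in\bdy D_1$. By continuity, $\beta\to0$ also at boundary points with $z\in D_1$ and $w\neq0$. All other boundary points lie in $S:=J\times\{0\}$.

\medskip
\noindent\textbf{Step 4.} \emph{The distance estimate.}
By Proposition~\ref{P:criterion}$(i)$, it remains to prove the second inequality in \eqref{E:gauge}, with $o=(0,0)$. Fix $(z,w)\in\OM$ and write $\beta=\beta(z,w)$.

Suppose first that $w\notin\bigcup N_k$. By \eqref{E:outside}, the horizontal slice of $\OM$ through $(z,w)$ is the disk $\{|\Phi_0|<R\}$, where $R^2=1-h(w)^{1/\alpha}$. Moreover,
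\[
 R^2-|\Phi_0(z)|^2=(h(w)+\beta)^{1/\alpha}-h(w)^{1/\alpha}\geqslant\beta^{1/\alpha}.
\]
So the distance from $(z,w)$ to $(0,w)$ is at most $C+C\log(1/\beta)$. Since $\{0\}\times\D\subset\OM$ and $1-|w|^2\geqslant\min(\beta,1/2)$, the same bound holds from $(0,w)$ to $o$.

Suppose now that $w\in N_k$. Since $\tau_1(z)\geqslant\beta$, the disks $D_1\times\{w_k\}$ and $\{0\}\times\D$ give the required bound from $(z,w_k)$ to $o$. Assume that $s:=|w-w_k|>0$, and put
\[
 \Sigma:=\{w'\mid\tfrac12|w'-w|+|w'-w_k|<s(1+\beta)\}.
\]
For $w'\in\Sigma$, \eqref{E:tiny} gives $\chi_k(w')=1$ and
\[
 h(w')-h(w)\leqslant2|w'-w|+\eps_k\Big(\frac{|w'-w_k|}{s}-1\Big)
 \leqslant\frac{\eps_k}{s}\Big(\frac{|w'-w|}{2}+|w'-w_k|-s\Big)<\beta.
\]
As $g_k$ is increasing and $1$-Lipschitz, it follows that $\{z\}\times\Sigma\subset\OM$. For $t\in[0,1]$, the set $\Sigma$ contains the disk of radius $s(\beta+1-t)/3$ about $w_k+t(w-w_k)$. Therefore
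\[
 \koba_\OM\big((z,w_k),(z,w)\big)\leqslant\int_0^1\frac{3\,dt}{\beta+1-t}=3\log(1+1/\beta).
\]
This completes the proof. \qed

\section{The proof of Theorem~\ref{T:sharp}}\label{S:sharp}

We shall use the standard fact that a uniform interior ball condition gives $\koba_\OM(o,\cdot)\leqslant C+\frac12\log(1/\delta_\OM)$.

\begin{proof}[The proof of part (1)]
Since $T$ preserves the distance to $A$, the assertions about $F$ are clear. We apply Proposition~\ref{P:criterion}$(i)$ with $S=A\times\{0\}$ and $\beta(x)=1-\|x\|^2$. The first inequality in \eqref{E:gauge} follows from Lemma~\ref{L:lower}, and the second holds near the sphere. So it suffices to show that $\koba_\OM(o,\cdot)$ is bounded near $S$.

Choose $R<R'<1$ with $A\subset R\B^m$, and choose $z_0\in R\B^m\setminus A$. For small $w\neq0$ we have $R'\B^m\times\{w\}\subset\OM$, while $(z_0,w)$ stays in a compact subset of $\OM$. So $\koba_\OM(o,(z,w))$ is bounded for $\|z\|<R$ and small $w\neq0$. By continuity, the bound persists for $w=0$, $z\notin A$.
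\end{proof}

\begin{proof}[The proof of part (2)]
Write $x=(z,w)\in\C^{n-1}\times\C$ and $b=1-\|z\|^2$. Put
\[
 r_0:=|w-b|^2-b,\qquad P:=|w|^2+\tfrac12b\|z\|^2,\qquad F(z,w):=(e^{i}z,w/2).
\]
In the real coordinates $(z,w-b)$, the domain $\OM_0:=\{r_0<0\}$ is the unit ball. A computation gives $(r_0+P)\circ F=r_0/2$. Since $P\geqslant0$ where $b\geqslant0$, the map $F$ sends $\OM_0$ into $\OM_1:=\OM_0\cap\{r_0+P<0\}$.

Thus $F$ is a self-map of every domain $\OM$ with $\OM_1\subset\OM\subset\OM_0$. Such a domain omits the origin, so it contains no periodic point. It contains the points $(z,0)$ with $0<\|z\|<1$, which lie in $U_F$. It also contains the points $(0,w)$ with $0<w<1$, which lie in $E_F$. It remains to choose $\OM$ suitably.

Let $\eps>0$ be small. Choose a dense open set $G\subset\R$ such that $G\cap[-t,t]$ has measure at most $\eps t$ for all $t>0$; short intervals about the non-zero rationals will do. Let $g$ be the convex $\smoo^{1,1}$ function with $g(0)=g'(0)=0$ and $g''=\mathbf 1_G$. Then $0\leqslant g(t)\leqslant\eps t^2$ and $|g'(t)|\leqslant\eps|t|$.

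Independently of $\eps$, fix real linear forms $\ell_1,\dots,\ell_{4n-1}$ on $\C^n$, any $2n$ of which are independent. Scale them so that $\operatorname{Hess}r_0+\sum_{j\in I}\ell_j^2$ is positive definite on $\overline\OM_0$ whenever $|I|=2n$. The real Hessian of $r_0$ is positive definite along $Y:=\{\|z\|=1,\ w=0\}$, hence uniformly so on a bounded neighbourhood $N$ of $Y$. Fix a smooth $\chi:\C^n\to[0,1]$ that vanishes near $Y$ and has $\operatorname{supp}(1-\chi)\subset N$. Put
\[
 H:=\sum\nolimits_jg\circ\ell_j,\qquad r:=r_0+\chi H,\qquad\OM:=\{r<0\}.
\]
We have $0\leqslant H\leqslant C\eps\|x\|^2$, and $P\geqslant c\|x\|^2$ on $\overline\OM_0\cap\operatorname{supp}\chi$. So $\OM_1\subset\OM\subset\OM_0$ for small $\eps$. Also, $r-r_0$ is $O(\eps)$ in $\smoo^1(\overline\OM_0)$. Hence $\OM$ has $\smoo^{1,1}$ boundary and is star-shaped in the coordinates $(z,w-b)$.

Let $S$ be the set of $x\in\bdy\OM$ with $\ell_j(x)\notin G$ for at least $2n$ indices $j$. It is a finite union of compact totally disconnected sets, so it is compact and totally disconnected. Let $p_0\in\bdy\OM\setminus S$. We claim that $r$ is strongly convex on some ball $B(p_0,3s)$. If $p_0\in N$, this holds because $\operatorname{Hess}r\geqslant\operatorname{Hess}r_0-O(\eps)$ almost everywhere on $N$. Otherwise $r=r_0+H$ near $p_0$, and at least $2n$ of the numbers $\ell_j(p_0)$ lie in $G$. The claim then follows from the scaling of the $\ell_j$.

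Let $x\in\OM$ be close to $p_0$, let $p$ be a nearest boundary point, and put $L(y):=dr(p)(y-p)$. By strong convexity, $L(y)\leqslant-c\|y-p\|^2$ on $\OM\cap B(p,2s)$. Define $u:=\max(L,-cs^2)$ on that set and $u:=-cs^2$ on the rest of $\OM$. Then $u$ is plurisubharmonic, $u\leqslant-c'\|\cdot-p\|^2$ on $\OM$, and $|u(x)|\leqslant C\delta_\OM(x)$, with constants independent of $x$. By Lemma~\ref{L:lower} and the interior ball condition, $\delta_\OM$ is a gauge near $p_0$. So $\OM$ is a visibility domain by Proposition~\ref{P:criterion}$(ii)$.
\end{proof}

\section{Wolff--Denjoy theorems}\label{S:WD}

On a taut manifold, the limit maps of a non-divergent sequence of iterates form a compact group \cite{Bed, Ab89}. We shall construct this group for maps that may take values in $\bdy\OM$. Visibility will then show that its identity component acts trivially on the boundary values.

\begin{proof}[The proof of Theorem~\ref{T:main}]
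The two cases exclude each other. If $U_F=\varnothing$, then (2) holds by Lemma~\ref{L:V} and Theorem~\ref{T:metric}. So assume that the open set $U:=U_F$ is non-empty, and write $E:=E_F$. Both sets are mapped into themselves by $F$.

\medskip
\noindent\textbf{Step 1.} \emph{Density.}
Let $\Gamma$ be the set of limits $h:\OM\to\overline\OM$ of subsequences of $(F^\nu)$. It is non-empty and compact by Montel's theorem. By Lemma~\ref{L:orbits},
\begin{equation}\label{E:UE}
 h(U)\subset U\quad\text{and}\quad E=h^{-1}(\bdy\OM)\qquad\forall h\in\Gamma.
\end{equation}
If $\gamma$ is a rectifiable path in $E$, then the paths $F^\nu\circ\gamma$ escape and have bounded Kobayashi length. By (V$'$), each $h\in\Gamma$ is constant along $\gamma$. If $E$ contained a ball, $h$ would therefore be a constant in $\bdy\OM$ on that ball, and hence on $\OM$. This contradicts \eqref{E:UE}. So (1) holds, and $(a)$ holds for any choice of $\rho\in\Gamma$.

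\medskip
\noindent\textbf{Step 2.} \emph{The limit group.}
Suppose that $F^{a_j}\to h$ and $F^{b_j}\to h'$. By \eqref{E:UE}, $F^{a_j+b_j}\to h\circ h'=h'\circ h$ on $U$. By Vitali's theorem, $F^{a_j+b_j}$ converges on $\OM$ to an element $hh'\in\Gamma$, which is determined by its restriction to $U$. This product is commutative and associative, and the same argument shows that it is continuous. After passing to subsequences, $b_j-a_j\to\infty$ and $F^{b_j-a_j}\to h''$, and then $hh''=h'$. Hence $\Gamma$ is a compact abelian group.

Let $\rho$ be its identity element and put $g:=\rho\circ F\in\Gamma$. Restricting to $U$, we see that $h\circ F^\nu=hg^\nu$ for all $h\in\Gamma$. If $F^{\nu_j}\to h$, then $g^{\nu_j}=\rho\circ F^{\nu_j}\to h$ on $U$, hence on $\OM$. Therefore
\begin{equation}\label{E:asymp}
 F^\nu-g^\nu\to0\quad\text{on }\OM.
\end{equation}

By Result~\ref{R:retract}, $M:=\rho(U)$ is a submanifold of $U$, possibly disconnected. Near each $p\in M$ the rank of $d\rho$ is constant and equal to $\dim_pM$. So $M$ has pure dimension $m$, where $m$ is the maximal rank of $d\rho$ on $\OM$. Every $h\in\Gamma$ maps $U$ into $M$, and $\Gamma$ acts continuously on $M$ by biholomorphisms. Since $F\circ\rho=\rho\circ F$ on $U$, the element $g$ acts as $F|_M$.

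Fix a component $M_0$ of $M$. Its stabilizer is an open subgroup of $\Gamma$, hence compact and of finite index. It acts faithfully on $M_0$: if $h$ is the identity on $M_0$, then $h=h\circ\rho=\rho$ on the open set $\rho^{-1}(M_0)$, so $h=\rho$. By Result~\ref{R:Lie}, the identity component $\Gamma_0$ of $\Gamma$ is a torus of finite index, which acts real-analytically on $M_0$. Let $q$ be this index, so that $g^q\in\Gamma_0$.

If $\Gamma_0$ is trivial, then $F^{q\nu}\to\rho$ by \eqref{E:asymp}, and we are done. From now on let $\Gamma_0=\{h_t\mid t\in\R^l/\Z^l\}$ with $l\geqslant1$ and $h_0=\rho$.

\medskip
\noindent\textbf{Step 3.} \emph{For every $z\in\OM$, the map $t\mapsto h_t(z)$ is real-analytic.}
The Fourier coefficients
\[
 c_k(z):=\int_{\R^l/\Z^l}h_t(z)e^{-2\pi ik\cdot t}\,dt,\qquad k\in\Z^l,
\]
are holomorphic and uniformly bounded on $\OM$. On $\rho^{-1}(M_0)$, the map $h_t(z)=h_t(\rho(z))$ is jointly real-analytic in $(t,z)$. So the $c_k$ decay exponentially in $|k|$, uniformly on a ball in $\rho^{-1}(M_0)$. By Result~\ref{R:two}, they decay exponentially at each point of $\OM$. This proves the assertion.

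\medskip
\noindent\textbf{Step 4.} \emph{If $z\in E$ and $d\rho(z)$ has rank $m$, then $h_t(z)=\rho(z)$ for all $t$.}
By the rank theorem, $\rho$ maps a neighbourhood $B$ of $z$ submersively onto a closed $m$-dimensional submanifold $N$ of an open set $W\subset\C^n$, and there is a holomorphic section $s:N\to B$. Choose a ball $B'\Subset B$ about $z$ and, by Step~1, a point $z'\in B'\cap U$.

The image under $\rho$ of a small neighbourhood of $z'$ is open in both $M$ and $N$. So $M$ and $N$ coincide near $\rho(z')$. Let $t$ be close to $0$. Then $h_t(B')\subset W$. Since $h_t(U)\subset M$, the map $h_t$ also sends a neighbourhood of $z'$ into $N$. By the identity theorem, $h_t(B')\subset N$.

In particular, $h_t(z)\in N\cap\bdy\OM$. By \eqref{E:UE} and Step~3, $t\mapsto s(h_t(z))$ is a smooth map from a neighbourhood of $0$ into $E$. By Step~1, $h_t(z)=\rho(s(h_t(z)))$ is constant for $t$ near $0$. By Step~3, it is constant for all $t$.

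\medskip
\noindent\textbf{Step 5.} \emph{Conclusion.}
Fix $t_0\neq0$. By Step~4, $E$ lies in the proper analytic subset
\[
 Z:=\{\operatorname{rank}d\rho<m\}\cup\{h_{t_0}=\rho\}.
\]
This proves $(c)$.

Now let $z\in E$ be arbitrary. Choose a small closed affine disk $\Delta\subset\OM$ centred at $z$ with $\bdy\Delta\cap Z=\varnothing$, so that $\bdy\Delta\subset U$. Let $f$ be the sum of the principal $m\times m$ minors of $d\rho$. It is holomorphic on $\OM$, and $f=1$ on $M$ by Result~\ref{R:retract}. Every $h\in\Gamma$ maps $\bdy\Delta$ into $M$, so $f\circ F^\nu\to1$ uniformly on $\bdy\Delta$. By the maximum principle, $f(F^\nu(z))\to1$.

Hence, for a large multiple $\nu$ of $q$, Step~4 applies at the point $F^\nu(z)\in E$. It shows that $(h_tg^\nu)(z)=h_t(F^\nu(z))$ does not depend on $t$. Since $g^\nu\in\Gamma_0$, all elements of $\Gamma_0$ take the value $\rho(z)$ at $z$. Now $(b)$ follows from \eqref{E:asymp}.
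\end{proof}

For Theorem~\ref{T:psc} we need a substitute for tautness. It says that a sequence of self-maps of a pseudoconvex domain behaves as it would on a taut domain, provided that its Jacobians do not decay much faster than the sequence converges. Visibility is not used here.

\begin{lemma}\label{L:limit}
Let $\OM$ be a bounded pseudoconvex domain. Let $f_\nu:\OM\to\OM$ be holomorphic maps converging to $\rho$, where $\rho(\OM)\cap\OM\neq\varnothing$. Suppose that there are numbers $T_\nu\to\infty$, a ball $B\Subset\OM$, a point $z_0\in\OM$ and a constant $C$ such that, for large $\nu$,
\[
 \sup\nolimits_B\|f_\nu-\rho\|\leqslant e^{-T_\nu}\quad\text{and}\quad|\det df_\nu(z_0)|\geqslant e^{-CT_\nu}.
\]
Then $\rho(\OM)\subset\OM$.
\end{lemma}
\begin{proof}
The functions $v_\nu:=-T_\nu^{-1}\log\delta_\OM\circ f_\nu$ are plurisubharmonic. We first bound them from above.

Let $z$ range over a compact set, and let $s$ be the least singular value of $df_\nu(z)$. By Cauchy's estimates, $s\geqslant c|\det df_\nu(z)|$, and $\|df_\nu-df_\nu(z)\|\leqslant s/2$ on a ball of radius $cs$ about $z$. The image of this ball contains a ball of radius $cs^2/2$ about $f_\nu(z)$. So, locally uniformly,
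\begin{equation}\label{E:Jac}
 \delta_\OM\circ f_\nu\geqslant c|\det df_\nu|^2.
\end{equation}
The plurisubharmonic functions $T_\nu^{-1}\log|\det df_\nu|$ are locally uniformly bounded above, and bounded below at $z_0$. They are therefore bounded in $L^1_{\rm loc}$ \cite[Theorem~3.2.12]{Hor}. By \eqref{E:Jac} and the sub-mean-value inequality, $(v_\nu)$ is locally uniformly bounded above. So the upper regularization $v$ of $\limsup v_\nu$ is plurisubharmonic.

On the open set $U:=\rho^{-1}(\OM)$ we have $v=0$. If $p\in\OM\setminus U$, then Result~\ref{R:two} gives
$\delta_\OM(f_\nu(p))\leqslant\|f_\nu(p)-\rho(p)\|\leqslant Ce^{-\theta T_\nu}$
for some $\theta>0$, so $v(p)>0$. Suppose that $U\neq\OM$. Then there is a line segment $[p',p)\subset U$ with $p\in\OM\setminus U$. In the complex line that contains it, the segment is non-thin at $p$ \cite[Theorem~3.8.3]{Ran}. Hence $v(p)=0$, which is a contradiction.
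\end{proof}

\begin{proof}[The proof of Theorem~\ref{T:psc}]
We may assume that $U_F\neq\varnothing$, and we keep the notation of the proof of Theorem~\ref{T:main}. In part (1) we must find a periodic point. In part (2) we must show that $E=\varnothing$.

\medskip
\noindent\textbf{Case 1.} \emph{$\Gamma_0$ is non-trivial.}
Suppose that $z\in E$, and take $\Delta$ as in Step~5. The plurisubharmonic functions $-\log\delta_\OM\circ F^\nu$ are uniformly bounded above on $\bdy\Delta$, hence at $z$. This contradicts $z\in E$. So $E=\varnothing$, which proves (2) in this case.

For (1) we argue as in \cite{Ab91}. Now $M=M_0$ is a retract of $\OM$. Pseudoconvexity gives $H^j(\OM;\C)=0$ for $j>n$, so neither $\OM$ nor $M$ has odd cohomology. By Lemma~\ref{L:torus}, $\Gamma_0$ fixes a point of $M$. As $g^q\in\Gamma_0$, this point is fixed by $F^q$.

\medskip
\noindent\textbf{Case 2.} \emph{$\Gamma_0$ is trivial.}
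Then $F^q$ is the identity on $M$, so $F$ has periodic points. It remains to show that $\rho(\OM)\subset\OM$ if $F$ is locally injective or $n=2$.

Replace $F$ by $F^q$, so that $F^\nu\to\rho$ and $\rho\circ F=\rho$. If $m=0$, then $\rho$ is constant, and if $m=n$, then $\rho$ is the identity. So assume that $0<m<n$. Near $p\in M$, choose coordinates $(a,w)\in\C^m\times\C^{n-m}$, centred at $p$, in which $\rho(a,w)=(a,0)$. Then
\[
 F(a,w)=(a,\varphi(a,w)),\qquad\varphi(a,0)=0.
\]
Since $dF(p)^\nu\to d\rho(p)$, the spectral radius of $\partial_w\varphi(0,0)$ is less than $1$. So $\|F^\nu-\rho\|\leqslant e^{-c\nu}$ near $p$ for large $\nu$. If $\det dF(p)\neq0$, then Lemma~\ref{L:limit} applies with $z_0=p$ and $T_\nu=c\nu$. This settles the locally injective case.

Finally, let $n=2$ and $m=1$, and suppose that $\det dF$ vanishes on $M$. If $\varphi\equiv0$, then $\rho=F$ on $\OM$ and we are done. Otherwise, after moving $p$ slightly within $M$, we have $\varphi(a,w)=\varphi_1(a,w)w^d$ with $\varphi_1(0,0)\neq0$ and $d\geqslant2$. Write $F^\nu(a,w)=(a,w_\nu)$. For small $a$ and small $w\neq0$, induction gives
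\[
 \big|\log|w_\nu|-d^\nu\log|w|\big|\leqslant Cd^\nu,
\]
with $C$ independent of $(a,w)$. Hence $\|F^\nu-\rho\|\leqslant e^{-d^\nu}$ on a small ball about $p$. Also, $|\partial_w\varphi|\geqslant c|w|^{d-1}$ near $p$. So, by the chain rule, $|\det dF^\nu(z_0)|\geqslant e^{-C'd^\nu}$ at any fixed $z_0\notin M$ near $p$. Lemma~\ref{L:limit}, with $T_\nu=d^\nu$, completes the proof.
\end{proof}

\end{document}
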